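# A short proof of the semiclassical Moser–Trudinger inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora, Nam and Nguyen extended the Moser–Trudinger inequality to orthonormal systems, with the sharp semiclassical constant. We prove their inequality in one page, in all dimensions at once and with better constants. The idea is to bound the integral of the density over an arbitrary set, which needs only the Cauchy–Schwarz and Bessel inequalities and Plancherel's identity. Their theorem for Schrödinger operators then follows from the free case by diagonalizing one matrix. For potentials in $L^p$ with $p>1$, this gives an error term of the optimal order $1/\ln N$.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^d$ be open and bounded, and let $H$ be the closure of $C_c^\infty(\Omega)$ in $H^{d/2}(\mathbb R^d)$. Write $\hat u(\xi)=\int e^{-2\pi i x\cdot\xi}u(x)\,dx$, and let $\omega_d$ be the volume of the unit ball. For $u\in H$ and a real potential $V$, put
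$$
q(u)=\int_{\mathbb R^d}|2\pi\xi|^d|\hat u(\xi)|^2\,d\xi,\qquad q_V(u)=q(u)-\int_\Omega V|u|^2,\qquad \kappa=\frac{(2\pi)^d}{\omega_d}.
$$
The operator associated with $q_V$ is $\mathcal L_V=(-\Delta_\Omega)^{d/2}-V$. If $d=2$, then $H=H^1_0(\Omega)$, $q(u)=\|\nabla u\|_2^2$ and $\kappa=4\pi$.

For $u_1,\dots,u_N\in H$ and $\alpha>0$, we write
$$
\rho=\sum_{n=1}^N|u_n|^2,\qquad M(\alpha)=\frac1{|\Omega|}\int_\Omega\exp\Big(\frac{\alpha\rho}{\ln N}\Big).
$$

### 1.2. Known results

For $d=2$ and one function, Trudinger [12] proved exponential integrability, and Moser [8] found the sharp exponent $4\pi$. For functions with orthonormal gradients, the work of Solomyak [11] and Frank–Laptev [4] gives $M(\alpha)\le C$ for some universal $\alpha$ and $C$. Arora, Nam and Nguyen proved the following asymptotically sharp results.

**Theorem A** ([1, Theorem 1.1]). *Let $d=2$, and let $\nabla u_1,\dots,\nabla u_N$ be orthonormal in $L^2$. Then*
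$$
\frac1{|\Omega|}\int_\Omega e^{4\pi(1-\varepsilon)\rho}\le\frac{e^8}{\varepsilon^4}N\qquad(0<\varepsilon\le 1/4).
$$
*If $\ln N\ge\max\{4,1+\alpha/(4\pi)\}$, then*
$$
M(\alpha)\le\exp\Big(\frac{\alpha}{4\pi}\Big[1+\frac{14\ln\ln N}{\ln N}\Big]\Big).
$$

**Theorem B** ([1, Theorem 1.3]). *Let $V\in L^p(\Omega)$ with $p>d/2$, and suppose that $\mathcal L_V$, with form domain $H$, satisfies $\mathcal L_V>0$. Suppose that $\sum_n|u_n\rangle\langle u_n|\le\mathcal L_V^{-1}$. Then for each $\alpha>0$ and all sufficiently large $N$,*
$$
M(\alpha)\le\exp\Big(\frac\alpha\kappa\Big[1+\frac{C}{(\ln N)^t}\Big]\Big),
$$
*where $C=C(d,p,\Omega,V)$ and $t=t(d,p)\in(0,1)$.*

The proofs in [1] use Rumin's method [10]. The energy is written as an integral over frequency cutoffs, and each $u_n$ is split into three frequency ranges. The lowest range is controlled by an auxiliary Dirichlet problem and the Faber–Krahn inequality, or a Gagliardo–Nirenberg inequality in general dimension. A nonlinear integral over the cutoff is then estimated at each point. Theorem B requires, in addition, a second-order resolvent estimate and a second run of the argument.

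Nguyen and Tran [9] recently developed a heat-semigroup version of Rumin's method. For $H^1(\mathbb R^2)$-orthonormal families they prove
$$
\int_{\mathbb R^2}\frac{e^{4\pi\rho}-1-4\pi\rho}{\rho}\le CN,
$$
and a subcritical bound with a factor $C/\varepsilon$. Their argument is formulated for abstract operators. It also uses a layer-cake identity for the energy, a pointwise bound on a regularized density, and a nonlinear integral over the regularization parameter.

### 1.3. What is new

Call $u_1,\dots,u_N\in H$ **$q$-admissible** if
$$
q\Big(\sum_n c_nu_n\Big)\le\sum_n|c_n|^2\qquad\text{for all }c\in\mathbb C^N,
$$
and define $q_V$-admissibility in the same way.

The families in Theorem A are clearly $q$-admissible. Those in Theorem B are $q_V$-admissible. Indeed, for $Tc=\mathcal L_V^{1/2}\sum c_nu_n$, the hypothesis of Theorem B says $TT^*\le1$, and admissibility says $T^*T\le1$.

**Theorem 1.** *Let $d\ge1$ and $N\ge1$. Every $q$-admissible family satisfies*
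$$
\frac1{|\Omega|}\int_\Omega e^{\theta\kappa\rho}\le\frac{(e^3N)^\theta}{1-\theta}\qquad(0<\theta<1).\tag{1}
$$
*If $\ln N\ge\max\{4,1+\alpha/\kappa\}$, then*
$$
M(\alpha)\le\exp\Big(\frac\alpha\kappa\Big[1+\frac{4\ln\ln N}{\ln N}\Big]\Big).\tag{2}
$$

Taking $d=2$ and $\theta=1-\varepsilon$ gives Theorem A, with $e^3N^{1-\varepsilon}/\varepsilon$ in place of $e^8N/\varepsilon^4$ and with $4$ in place of $14$. Inequality (2) also contains the $d$-dimensional version [1, Theorem 3.1], which has the larger constant $4\kappa$ in place of $4$.

**Theorem 2.** *Let $d\ge1$, let $V\in L^p(\Omega)$ with $p>1$, and suppose that $\mathcal L_V>0$. There is $B=B(d,p,\Omega,V)>0$ such that every $q_V$-admissible family satisfies*
$$
M(\alpha)\le\exp\Big(\frac\alpha\kappa\Big[1+\frac{3B}{\ln N}\Big]\Big)\qquad\text{whenever }\ \ln N\ge\frac{2B\alpha}\kappa .
$$

This improves the error term in Theorem B, and it admits more potentials when $d\ge3$. The only case of Theorem B that it leaves out is $d=1$, $p\le1$, where $V\in L^p$ does not by itself make $q_V$ well defined. We prove that case in the appendix.

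The main contribution is the proof. It uses no decomposition or regularization of the $u_n$, no layer-cake formula for the energy, and no auxiliary parameters to optimize. Theorem 1 uses no Sobolev, Faber–Krahn or heat kernel inequality. Theorem 2 is deduced from the free case without resolvent estimates.

Two classical ideas are used. Passing from the $u_n$ to an $L^2$-orthonormal family is an elementary form of the duality used by Lieb [7]. A related use of Ky Fan's principle, for the mass in large balls, appears in [9]. The estimate for the resulting family is the argument of Berezin [2] and Li–Yau [6]. The point here is to apply it on a level set of $\rho$.

### 1.4. Two reductions

*Scaling.* The substitution $u\mapsto u(\lambda\,\cdot)$, $V\mapsto\lambda^dV(\lambda\,\cdot)$ preserves $q$, $q_V$ and averages over the domain. **We assume from now on that $|\Omega|=1$.**

*Rotation.* Replacing $u_n$ by $\sum_kU_{kn}u_k$, with $U$ a unitary matrix, preserves both $\rho$ and admissibility. So for any one real weight $W$, we may assume that the Hermitian matrix $\big(\int W\,\overline{u_n}u_k\big)_{n,k}$ is diagonal.

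## 2. Proof of Theorem 1

**Lemma 3.** *For every $q$-admissible family and every set $E\subset\Omega$ of positive measure,*
$$
\frac1{|E|}\int_E\kappa\rho\le3+\ln\frac N{|E|}.
$$

*Proof.* Put $a(\xi)=\omega_d|\xi|^d$. Then $q(u)=\kappa\int a|\hat u|^2$. Since $|\{a\le r\}|=r$, we have $\int\varphi(a(\xi))\,d\xi=\int_0^\infty\varphi(r)\,dr$ for all $\varphi\ge0$.

For $u\in H$ we have $|\hat u|\le\|u\|_1\le\|u\|_2$, and therefore $\int(1-a)_+|\hat u|^2\le\frac12\|u\|_2^2=\frac12\int|\hat u|^2$. Hence the positive weight
$$
w=a+(1-a)_+-\tfrac12=\max\{a,1\}-\tfrac12
$$
satisfies
$$
\kappa\int w|\hat u|^2\le q(u)\qquad(u\in H).\tag{3}
$$

After a rotation, the functions $\mathbf 1_Eu_n$ are orthogonal in $L^2$. Let $f_n=\mathbf 1_Eu_n/\|\mathbf 1_Eu_n\|_2$, with $f_n=0$ if $\mathbf 1_Eu_n=0$. By Plancherel, Cauchy–Schwarz, (3) and $q(u_n)\le1$,
$$
\kappa\int_E|u_n|^2=\kappa\,|\langle\hat f_n,\hat u_n\rangle|^2\le\int\frac{|\hat f_n|^2}{w}.
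$$
Thus $\kappa\int_E\rho\le\int F/w$, where $F=\sum_n|\hat f_n|^2$.

Plancherel's identity gives $\int F\le N$. Bessel's inequality in $L^2(E)$, applied to $e^{2\pi ix\cdot\xi}$, gives $0\le F\le|E|$. Let $R=N/|E|\ge1$ and $c=(R-\frac12)^{-1}$. Then $1/w\ge c$ on $\{a\le R\}$ and $1/w\le c$ elsewhere, so
$$
\int\frac Fw\le cN+|E|\int_{\{a\le R\}}\Big(\frac1w-c\Big)
=|E|\int_0^R\frac{dr}{\max\{r,1\}-\frac12}
=|E|\big(2+\ln(2R-1)\big).\tag{4}
$$
Since $2+\ln2<3$, the lemma follows. ∎

**Lemma 4.** *Let $A,B>0$. Suppose that $g\ge0$ satisfies $\frac1{|E|}\int_Eg\le A+B\ln\frac1{|E|}$ for all $E\subset\Omega$ of positive measure. Then*
$$
|\{g>A+Bt\}|\le e^{-t}\quad(t\ge0),\qquad\int_\Omega e^{\theta g}\le\frac{e^{\theta A}}{1-\theta B}\quad(0<\theta<1/B).
$$

*Proof.* If $E=\{g>A+Bt\}$ has positive measure, the hypothesis gives $t\le\ln(1/|E|)$. This is the first bound. It implies
$$
\int_\Omega e^{\theta(g-A)}\le1+\int_0^\infty\theta Be^{\theta Bt}e^{-t}\,dt=\frac1{1-\theta B}.\qquad∎
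$$

**Proof of Theorem 1.** By Lemma 3, we can apply Lemma 4 with $g=\kappa\rho$, $A=3+\ln N$ and $B=1$. This gives (1).

For (2), put $L=\ln N\ge4$ and $\theta=\alpha/(\kappa L)$, so that $\theta\le1-1/L$. By convexity of $-\ln(1-\theta)$ on $[0,1-1/L]$,
$$
-\ln(1-\theta)\le\frac{\theta\ln L}{1-1/L}\le\tfrac43\,\theta\ln L.
$$
Since $3\le\frac83\ln4$, inequality (1) gives
$$
\ln M(\alpha)\le\theta\big(L+3+\tfrac43\ln L\big)\le\theta(L+4\ln L),
$$
which is (2). ∎

## 3. Proof of Theorem 2

In this section $C$ denotes constants depending only on $d,p,\Omega,V$. We write $p'<\infty$ for the exponent conjugate to $p$.

**Preliminaries.** For a $q$-admissible family, the tail bound of Lemma 4 gives
$$
\|\kappa\rho\|_r\le3+\ln N+\Gamma(r+1)^{1/r}\qquad(1\le r<\infty).\tag{5}
$$
By (3), $\sqrt q$ is equivalent to the $H^{d/2}$ norm on $H$. By (5) with $N=1$, $H$ embeds continuously in every $L^r$ with $r<\infty$. The embedding in $L^2$ is compact by Rellich's theorem, so the embedding in $L^{2p'}$ is compact by Hölder's inequality.

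Consequently, the form $\int V|u|^2$ is represented on $(H,q)$ by a compact self-adjoint operator. Since $\mathcal L_V>0$, all eigenvalues of this operator are less than $1$. Hence
$$
q_V\ge\eta\,q\qquad\text{for some }\eta>0.\tag{6}
$$

**Diagonalizing the potential.** Let $u_1,\dots,u_N$ be $q_V$-admissible. After a rotation,
$$
\int|V|\,\overline{u_n}u_k=\mu_n\delta_{nk},\qquad\mu_1\ge\dots\ge\mu_N\ge0.
$$
Put $u_n=0$ and $\mu_n=0$ for $n>N$, and let $\rho_k=\sum_{n\le k}|u_n|^2$. We obtain $q$-admissible families in two ways.

First, by (6), $\sqrt\eta\,u_1,\dots,\sqrt\eta\,u_k$ is $q$-admissible for every $k$, with density $\eta\rho_k$. So (5) gives
$$
k\mu_k\le\int|V|\rho_k\le\|V\|_p\|\rho_k\|_{p'}\le C(1+\ln k).\tag{7}
$$

Second, $q(u)\le q_V(u)+\int|V||u|^2$ implies $q(\sum c_nu_n)\le\sum(1+\mu_n)|c_n|^2$. So the functions $u_n/\sqrt{1+\mu_n}$, $n\le N$, are $q$-admissible. Call their density $\tilde\rho$.

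Now use $1\le(1+\mu_n)^{-1}+\mu_n$, group the indices into blocks $2^j\le n<2^{j+1}$, and apply (7). This gives
$$
\rho\le\tilde\rho+\sum_n\mu_n|u_n|^2\le\tilde\rho+C\sum_{j\ge0}\frac{j+1}{2^j}\,\rho_{2^{j+1}}.
$$
Apply Lemma 3 to $\tilde\rho$ and to each $\eta\rho_{2^{j+1}}$. For every $E\subset\Omega$ of positive measure,
$$
\begin{aligned}
\frac1{|E|}\int_E\kappa\rho&\le3+\ln\frac N{|E|}+\frac C\eta\sum_{j\ge0}\frac{j+1}{2^j}\Big(3+\ln\frac{2^{j+1}}{|E|}\Big)\\
&\le\ln N+B+B\ln\frac1{|E|},
\end{aligned}
$$
where $B$ depends only on $d,p,\Omega,V$.

Finally, apply Lemma 4 with $A=\ln N+B$ and $\theta=\alpha/(\kappa\ln N)$. By hypothesis $\theta B\le\frac12$, so
$$
\ln M(\alpha)\le\theta(\ln N+B)-\ln(1-\theta B)\le\theta(\ln N+3B).\qquad∎
$$

**Remark (the order $1/\ln N$ is optimal).** The Dirichlet eigenvalues of the unit square satisfy $\lambda_n=4\pi n+O(\sqrt n)$. Let $\varphi_n$ be the orthonormal eigenfunctions, and take $V\equiv\lambda_1-\delta$ with $0<\delta<\lambda_1$. The functions $u_n=(\lambda_n-V)^{-1/2}\varphi_n$ are $q_V$-admissible. If $\delta$ is small enough, then for all $N$,
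$$
\int_\Omega\rho\ge\frac1\delta+\sum_{n=2}^N\frac1{\lambda_n}\ge\frac{1+\ln N}{4\pi}.
$$
Jensen's inequality gives $M(\alpha)\ge\exp\big(\frac{\alpha}{4\pi}[1+\frac1{\ln N}]\big)$.

## Appendix. The case $d=1$, $p\le1$ of Theorem B

Since $H$ contains unbounded functions, even $V\in L^1$ does not ensure that $\int V|u|^2$ exists for all $u\in H$. In this range, the assertion in [1] that $q_V$ defines an operator with form domain $H$ must therefore be read as a hypothesis: $V|u|^2\in L^1$ for all $u\in H$, and $q_V$ is closed on $H$.

Under this hypothesis and $\mathcal L_V>0$, we prove Theorem B with $C=1$ and $t=1/5$. No $L^p$ condition is needed.

By the closed graph theorem, $u\mapsto|V|^{1/2}u$ is bounded from $H$ to $L^2$, and $q_V+\|\cdot\|_2^2$ is equivalent to $q$. By Rellich's theorem $\mathcal L_V$ has compact resolvent, so its spectrum is bounded away from $0$. Thus, for some $K\ge1$,
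$$
q\le Kq_V,\qquad\int|V||u|^2\le K\min\{q(u),q_V(u)\}.\tag{8}
$$

**Step 1: a bound for orthonormal functions.** Let $G=\mathcal L_0^{-1}$ and $\psi_\tau=e^{-\tau\mathcal L_0}\mathbf 1_\Omega$. We use one standard fact (see [3, §2] and [5, §4.4]). The semigroup $e^{-\tau\mathcal L_0}$ has a symmetric kernel $k_\tau\ge0$ that satisfies the Chapman–Kolmogorov identity and is dominated by the Poisson kernel. In particular, $k_\tau\le1/(\pi\tau)$. Hence
$$
k_{3\tau}(x,x)=\iint k_\tau(x,y)k_\tau(y,z)k_\tau(z,x)\,dy\,dz\le\frac{\psi_\tau(x)^2}{\pi\tau}.
$$
The kernel of $G$ is $\int_0^\infty k_\tau\,d\tau$. For orthonormal $f_n\in L^2(\Omega)$, Bessel's inequality therefore gives
$$
\sum_n|Gf_n(x)|^2\le\int G(x,y)^2\,dy=\int_0^\infty\tau\,k_\tau(x,x)\,d\tau\le\frac9\pi\int_0^\infty\psi_\tau(x)^2\,d\tau.
$$
Since $\int_0^\infty q(\psi_\tau)\,d\tau=\frac12\|\mathbf 1_\Omega\|_2^2=\frac12$, it follows from (8) that
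$$
\sum_n\int|V||Gf_n|^2\le\frac{9K}{2\pi}.\tag{9}
$$

**Step 2: the analogue of Lemma 3.** Let $f\in L^2(\Omega)$ and $u\in H$, and put $g=Gf$ and $h=u-g$. Expanding the squares and using (8),
$$
\begin{aligned}
2\operatorname{Re}\langle f,u\rangle-q_V(u)&=q(g)+\int V|g|^2+2\operatorname{Re}\int V\bar gh-q_V(h)\\
&\le q(g)+(1+K)\int|V||g|^2 .
\end{aligned}\tag{10}
$$
Moreover $q(g)=\langle f,g\rangle$, so Cauchy–Schwarz and (3) give $\kappa q(g)\le\int|\hat f|^2/w$.

Given a $q_V$-admissible family and a set $E$, rotate and define $f_n$ as in Lemma 3. In (10) take $f=f_n$ and $u=\|\mathbf 1_Eu_n\|_2\,u_n$. The left side is then at least $\int_E|u_n|^2$. Summing over $n$ and using (4) and (9), we obtain
$$
\frac1{|E|}\int_E\kappa\rho\le3+\ln\frac N{|E|}+\frac{C_1}{|E|}\le3+\ln N+\frac{C_1+1}{|E|},
$$
where $C_1$ depends only on $K$.

**Step 3: conclusion.** Put $L=\ln N$ and $b=\alpha/\kappa$. By Step 2, the set $S=\{\kappa\rho>3+L+\sqrt L\}$ has measure at most $(C_1+1)/\sqrt L$.

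By (8), $\rho/K$ is the density of a $q$-admissible family. So for $L\ge4bK$, inequality (1) with $\theta=2bK/L$ gives $M(2\alpha)\le2e^{3/2+2bK}$. Applying Cauchy–Schwarz on $S$,
$$
M(\alpha)\le e^{b(3+L+\sqrt L)/L}+|S|^{1/2}M(2\alpha)^{1/2}\le e^b\big(1+C_2L^{-1/4}\big),
$$
where $C_2$ depends only on $b$ and $K$. For all sufficiently large $N$ we have $C_2L^{-1/4}\le bL^{-1/5}$, and then $M(\alpha)\le\exp\big(b[1+L^{-1/5}]\big)$. ∎
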